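\documentclass[twoside,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\V}{\mathsf V}
\newcommand{\tp}{\mathsf t}
\newcommand{\vl}{\mathsf v}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}

\begin{document}
\title{The first variation on a general algebroid\\ from the differential of the pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short coordinate-free proof is given of the theorem of K.~Grabowska and J.~Grabowski
which expresses the differential of the action on a general algebroid $E$ through momenta
and forces, and identifies critical paths with solutions of the Euler-Lagrange equations.
The first variation formula is obtained by evaluating one covector, the differential of
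the pairing between $E$ and $E^*$, on one sum of two tangent vectors. The geometric forms
of the vakonomic and affine nonholonomic equations follow in a few lines each.
\end{abstract}

\section{Introduction}

Reduction by symmetries turns a Lagrangian system on a tangent bundle into a system on a
Lie algebroid. Mechanics in this setting goes back to A.~Weinstein \cite{We} and
P.~Libermann \cite{Li}, and its variational principle was worked out by E.~Mart\'{\i}nez
\cite{Mar1,Mar2} with the help of complete lifts and homotopies of admissible paths. It
was shown in \cite{GGU}, following W.~M.~Tulczyjew \cite{Tu}, that the equations of motion
need neither the Jacobi identity nor skew-symmetry. They can be written on any
\emph{general algebroid} in the sense of \cite{GU}, that is, for any morphism of double
vector bundles
$$\ep:\T^*E\to\T E^*$$
over the identity of $E^*$. K.~Grabowska and J.~Grabowski then proved that these equations
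are variational. Their central result \cite[Theorem 4]{GG} splits the differential of the
action into a boundary term, the momentum, and an integral term, the force. It also
relates these terms to $\ep$ and characterizes the critical paths. Our purpose is to
simplify its proof.

We know of two earlier arguments which work in this generality. The first is that of
\cite{GG}, repeated in \cite[Section 4]{J1}; the theorem is quoted in intrinsic form in
\cite{J2}. One cuts the path into pieces lying in charts, expands the variation in the
structure functions and integrates by parts. A second computation identifies the
resulting local expression with a global object. The other argument, the closest to ours,
is due to M.~J\'o\'zwikowski and M.~Rotkiewicz \cite{JR1,JR2,JR3}. It is intrinsic and is
designed for problems of any order. After dualizing the variation, one applies an
integration-by-parts morphism, which in order one is defined on semi-holonomic vectors in
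$\T\T E^*$. Its construction uses subtraction in the second vector bundle structure
$\T E^*\to\T M$, the splitting of $\T E^*$ along the zero section, and the behaviour of
the tangent pairing under both. To arrive at the force of \cite{GG}, which is a difference
in the ordinary tangent bundle $\T E^*\to E^*$, one has also to compare the two
subtractions.

We keep the dualization, which is just the definition of an admissible variation, and
dispense with the other steps. The tangent pairing is the differential of the function
$P(e,\xi)=\la e,\xi\ra$ on $E\oplus_ME^*$. It is therefore linear on every tangent space
of this manifold, and \emph{the three terms of the first variation formula are the values
of $\dd P$ on two vectors and on their sum}. The argument consists of the three displayed
lines (\ref{force})--(\ref{key}). It is global and uses only the ordinary addition of
tangent vectors.

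The ingredients are not new. For $E=\T M$, the tangent pairing and the shift of a phase
velocity by a force belong to Tulczyjew's description of dynamics with external forces
(see \cite{MTU,Gr}), and our computation adapts that idea. The function $P$ occurs in the
Hamiltonian variational principle of \cite{J1}, and the passage from the integral formula
to the equations is the classical one. Since the earlier proofs are not long, what we save
is mostly auxiliary structure. We claim only this simplification, and only for first-order
problems. No result of the cited papers is used in the proofs.

Sections 2 and 3 contain the definitions needed to state the theorem. The proof is in
Section 4. In Section 5 the same lines are applied to constraints.

\section{Algebroids and admissible variations}

Let $\tau:E\to M$ be a vector bundle and $\pi:E^*\to M$ its dual. All paths are defined on
an interval $[t_0,t_1]$ with $t_0<t_1$ and, unless stated otherwise, are of class $C^1$.
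The tangent prolongation of a path $c$ is denoted by $\tp(c)$. For $\xi,\eta$ in one fibre
of $E^*$, the \emph{vertical lift}
$$\vl_\xi(\eta)=\frac{\dd}{\dd s}\Big|_{s=0}(\xi+s\eta)\in\T_\xi E^*$$
identifies this fibre with the kernel of $\T\pi$ in $\T_\xi E^*$.

The tangent space of $E\oplus_ME^*$ at $(e,\xi)$ consists of the pairs
$(v,w)\in\T_eE\times\T_\xi E^*$ with $\T\tau(v)=\T\pi(w)$. The \emph{tangent pairing} of
such $v$ and $w$ is, by definition, the number $\dd P(v,w)$, where
$$P:E\oplus_ME^*\to\R,\qquad P(e,\xi)=\la e,\xi\ra .$$

Take dual bundle coordinates $(x^a,y^i)$ in $E$ and $(x^a,\xi_i)$ in $E^*$, and the
adapted coordinates $(x^a,y^i,p_b,\xi_j)$ in $\T^*E$ and
$(x^a,\xi_i,\dot x^b,\dot\xi_j)$ in $\T E^*$. They will serve only to match our objects
with those of \cite{GG}. A \emph{general algebroid} is a smooth map $\ep:\T^*E\to\T E^*$
of the local form
\begin{equation}\label{eps}
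\ep(x^a,y^i,p_b,\xi_j)=\big(x^a,\ \xi_i,\ \rho^b_k(x)y^k,\
c^k_{ij}(x)y^i\xi_k+\sigma^a_j(x)p_a\big),
\end{equation}
with no conditions on the functions $\rho^b_k,\sigma^a_j,c^k_{ij}$. Thus $\ep$ covers a
vector bundle morphism $\rho:E\to\T M$, the \emph{left anchor}:
\begin{equation}\label{anchor}
\T\pi(\ep(\alpha))=\rho(e)\qquad\text{for }\alpha\in\T^*_eE .
\end{equation}
The \emph{holonomic vectors} form the set
$$\T^{hol}E=\{v\in\T_eE:\ e\in E,\ \T\tau(v)=\rho(e)\}.$$
A path $\gamma$ in $E$, with base path $x=\tau\circ\gamma$, is \emph{admissible} if
$\tp(x)=\rho\circ\gamma$, i.e.\ if $\tp(\gamma)$ takes values in $\T^{hol}E$.

For an admissible $\gamma$, let $\V(\gamma)$ be the space of paths $\zeta$ in $E$ over
$x$, and let $\V(\gamma)_0$ consist of those vanishing at $t_0$ and $t_1$. Up to the
vertical lift, these are the \emph{vertical variations} of \cite{GG}, where our $\zeta$ is
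written $\zeta_E$. The \emph{admissible variation} $\delta_\zeta\gamma$ is the vector
field along $\gamma$ defined by
\begin{equation}\label{var}
\la\delta_\zeta\gamma(t),\alpha\ra=\dd P\big(\tp(\zeta)(t),\,\ep(\alpha)\big)
\qquad\text{for all }\alpha\in\T^*_{\gamma(t)}E .
\end{equation}
This is the definition of \cite{GG}, with the relation $\kappa$ dual to $\ep$ written out.
The right-hand side makes sense by (\ref{anchor}) and admissibility. For
$\zeta=(x^a,f^i)$ it equals $\dot f^k\xi_k+f^j(c^k_{ij}y^i\xi_k+\sigma^a_jp_a)$. It is
therefore linear in $\alpha$ and defines the familiar continuous vector field
$$\delta_\zeta\gamma=\sigma^a_jf^j\,\pa_{x^a}+(\dot f^k+c^k_{ij}y^if^j)\,\pa_{y^k}.$$

\section{Lagrangian formalism}

A smooth Lagrangian $L:E\to\R$, regular or not, has the \emph{Tulczyjew differential}
$\Lambda_L=\ep\circ\dd L:E\to\T E^*$. Its composition with the projection $\T E^*\to E^*$
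is the \emph{Legendre map} $\lambda_L:E\to E^*$, $\lambda_L(x,y)=(x,\pa L/\pa y)$. The
\emph{Euler-Lagrange equations} for a path $\gamma$ in $E$ are
\begin{equation}\label{EL}
\tp(\lambda_L\circ\gamma)=\Lambda_L\circ\gamma ,
\end{equation}
which by (\ref{eps}) means
$$\frac{\dd x^a}{\dd t}=\rho^a_ky^k,\qquad
\frac{\dd}{\dd t}\frac{\pa L}{\pa y^j}
=c^k_{ij}y^i\frac{\pa L}{\pa y^k}+\sigma^a_j\frac{\pa L}{\pa x^a}.$$

If $v\in\T_eE$ is holonomic, then $\Lambda_L(e)$ and $\T\lambda_L(v)$ are both tangent to
$E^*$ at $\lambda_L(e)$. Both project to $\rho(e)$, by (\ref{anchor}) and
$\pi\circ\lambda_L=\tau$. Their difference is thus vertical, and
\begin{equation}\label{dL}
\Lambda_L(e)=\T\lambda_L(v)+\vl_{\lambda_L(e)}\big(\delta L(v)\big)
\end{equation}
defines a smooth map $\delta L:\T^{hol}E\to E^*$, the \emph{variation of the Lagrangian}.
It is the map so named in \cite{GG}, since its components are
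$$\delta L_j=\sigma^a_j\frac{\pa L}{\pa x^a}+c^k_{ij}y^i\frac{\pa L}{\pa y^k}
-\rho^a_iy^i\frac{\pa^2L}{\pa x^a\pa y^j}-\dot y^k\frac{\pa^2L}{\pa y^k\pa y^j}.$$

\section{Variational calculus}

The action $W_L(\gamma)=\int_{t_0}^{t_1}L(\gamma(t))\,\dd t$ has, along a vector field
$\delta\gamma$ over $\gamma$, the derivative
$$\la\dd W_L(\gamma),\delta\gamma\ra
=\int_{t_0}^{t_1}\la\delta\gamma(t),\dd L(\gamma(t))\ra\,\dd t .$$
We compute the integrand for an admissible variation. It costs nothing to replace
$\dd L\circ\gamma$ by an arbitrary path of covectors.

Let $\gamma$ be admissible, let $\alpha$ be a path in $\T^*E$ over $\gamma$, and let
$\beta(t)\in E^*$ be the point at which $\ep(\alpha(t))$ is attached. The vectors
$\ep(\alpha(t))$ and $\tp(\beta)(t)$ both project to $\rho(\gamma(t))=\tp(x)(t)$. Hence
there is a unique continuous path $\eta$ in $E^*$ over $x$ with
\begin{equation}\label{force}
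\ep(\alpha)=\tp(\beta)+\vl_\beta(\eta).
\end{equation}
For $\zeta\in\V(\gamma)$ we then have, in the tangent space of $E\oplus_ME^*$ at
$(\zeta(t),\beta(t))$,
\begin{equation}\label{sum}
\big(\tp(\zeta),\ep(\alpha)\big)=\big(\tp(\zeta),\tp(\beta)\big)+\big(0,\vl_\beta(\eta)\big).
\end{equation}
Apply $\dd P$. The left-hand side gives $\la\delta_\zeta\gamma,\alpha\ra$, by the
definition (\ref{var}). The two vectors on the right are the velocities of the curves
$t\mapsto(\zeta(t),\beta(t))$ and $s\mapsto(\zeta(t),\beta(t)+s\eta(t))$, along which $P$
equals $\la\zeta,\beta\ra$ and $\la\zeta,\beta\ra+s\la\zeta,\eta\ra$, respectively. So
\begin{equation}\label{key}
\la\delta_\zeta\gamma,\alpha\ra=\frac{\dd}{\dd t}\la\zeta,\beta\ra+\la\zeta,\eta\ra .
\end{equation}
This yields \cite[Theorem 4]{GG}.

\begin{theo}[Grabowska--Grabowski]\label{main}
Let $L$ be a smooth Lagrangian on a general algebroid $(E,\ep)$.
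\begin{enumerate}
\item[(a)] For every admissible path $\gamma$ and every $\zeta\in\V(\gamma)$,
\begin{equation}\label{first}
\la\dd W_L(\gamma),\delta_\zeta\gamma\ra
=\la\zeta(t),\lambda_L(\gamma(t))\ra\Big|_{t_0}^{t_1}
+\int_{t_0}^{t_1}\la\zeta(t),\delta L(\tp(\gamma)(t))\ra\,\dd t .
\end{equation}
\item[(b)] The maps $\lambda_L$ and $\delta L$ appearing in (\ref{first}) determine the
Tulczyjew differential $\Lambda_L$ on the whole of $E$ through (\ref{dL}).
\item[(c)] For an admissible path $\gamma$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\delta L(\tp(\gamma))=0$;
\item[(ii)] $\la\dd W_L(\gamma),\delta_\zeta\gamma\ra=0$ for all $\zeta\in\V(\gamma)_0$;
\item[(iii)] $\gamma$ satisfies the Euler-Lagrange equations (\ref{EL}).
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{proof}
Take $\alpha=\dd L\circ\gamma$. Then $\beta=\lambda_L\circ\gamma$, and (\ref{force}) is
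(\ref{dL}) at $v=\tp(\gamma)(t)$, so $\eta=\delta L(\tp(\gamma))$. Integration of
(\ref{key}) gives (a).

Since $\tau$ is a submersion, there is a holonomic vector at every $e\in E$. By
(\ref{dL}), any such vector returns $\Lambda_L(e)$, which is (b).

In (c), the equivalence of (i) and (iii) is read off from (\ref{force}), and (i) implies
(ii) by (a). If (i) fails, then $\la X(x(t)),\eta(t)\ra>0$ for some local section $X$ of
$E$ and all $t$ in some interval $[a,b]\subset[t_0,t_1]$ with $a<b$. Put
\begin{equation}\label{test}
\zeta(t)=(t-a)^2(b-t)^2X(x(t))\ \text{ on }[a,b],\qquad\zeta(t)=0\ \text{ elsewhere}.
\end{equation}
Then $\zeta\in\V(\gamma)_0$ and (\ref{first}) is positive, so (ii) fails.
\end{proof}

\medskip\noindent
{\bf Remark.} The action alone determines $\lambda_L$ and $\delta L$, and hence
$\Lambda_L$. Indeed, let two continuous maps $\lambda':E\to E^*$ and
$\delta':\T^{hol}E\to E^*$ over $M$ satisfy (\ref{first}) for all admissible paths on all
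intervals. Subtracting the two formulae and testing with (\ref{test}), we get
$\delta'=\delta L$ on the velocities of admissible paths. The boundary terms then agree as
well. Taking $\zeta(t_0)=0$ and $\zeta(t_1)$ arbitrary gives $\lambda'=\lambda_L$ at
$\gamma(t_1)$. Finally, every holonomic vector is the final velocity of an admissible
path: in a chart, prescribe $y(t)$ affine in $t$ and solve $\dot x^a=\rho^a_i(x)y^i(t)$ on
a short interval.

\medskip\noindent
{\bf Remark.} For a time-dependent Lagrangian $L^t$, take $\alpha(t)=\dd L^t(\gamma(t))$.
By (\ref{eps}) and (\ref{force}),
$$\eta_j=\sigma^a_j\frac{\pa L^t}{\pa x^a}+c^k_{ij}y^i\frac{\pa L^t}{\pa y^k}
-\frac{\dd}{\dd t}\frac{\pa L^t}{\pa y^j},$$
which is the force $\delta L(\tp(\gamma)(t),t)$ of \cite{GG}. Parts (a) and (c) follow
from (\ref{force}) and (\ref{key}) exactly as above.

\section{Constraints}

We now deduce the geometric descriptions of the constrained equations,
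\cite[Theorems 5 and 6]{GG}, together with their variational meaning. Both rest on one
consequence of (\ref{anchor}) and (\ref{force}). For a path $\alpha$ in $\T^*E$ over an
arbitrary path $\gamma$,
\begin{equation}\label{prol}
\ep(\alpha)\text{ is a tangent prolongation}\iff\gamma\text{ is admissible and }\eta=0 .
\end{equation}
Indeed, $\ep(\alpha)$ can only be the prolongation of $\beta$, and applying $\T\pi$ to
$\ep(\alpha)=\tp(\beta)$ gives $\rho\circ\gamma=\tp(x)$.

\medskip\noindent
{\bf 1. Vakonomic constraints.} Let $S\subset E$ be a submanifold given by equations
$\Phi^k=0$ whose differentials are independent along $S$. A path $\gamma$ in $S$ satisfies
the \emph{vakonomic equations} if it is admissible and
$\delta(L-\mu_k\Phi^k)(\tp(\gamma)(t),t)=0$ for some $C^1$-functions $\mu_k(t)$. Let $S_L$
be the set of covectors $\alpha\in\T^*_eE$, $e\in S$, which agree with $\dd L$ on $\T_eS$.
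It depends only on the restriction $L|_S$.

\begin{theo}
A path $\gamma$ in $S$ satisfies the vakonomic equations if and only if it is the
projection of a path $\alpha$ in $S_L$ such that $\ep(\alpha)$ is a tangent prolongation.
In that case $\dd W_L(\gamma)$ vanishes on all $\delta_\zeta\gamma$ with
$\zeta\in\V(\gamma)_0$ which are tangent to $S$.
\end{theo}

\begin{proof}
The $\dd\Phi^k$ form a frame of the annihilator of $\T S$. So the paths in $S_L$ over
$\gamma$ are exactly $\alpha(t)=(\dd L-\mu_k(t)\,\dd\Phi^k)(\gamma(t))$, with $\mu_k$ of
class $C^1$. For admissible $\gamma$, the last remark gives
$\eta(t)=\delta(L-\mu_k\Phi^k)(\tp(\gamma)(t),t)$, and the first claim is (\ref{prol}). If
$\delta_\zeta\gamma$ is tangent to $S$, then
$\la\delta_\zeta\gamma,\dd L\ra=\la\delta_\zeta\gamma,\alpha\ra$. By (\ref{key}) this
equals $\frac{\dd}{\dd t}\la\zeta,\beta\ra$, whose integral is zero.
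\end{proof}

\medskip\noindent
{\bf 2. Affine nonholonomic constraints.} Let $A\subset E$ be an affine subbundle over a
submanifold $A_M\subset M$, modelled on a vector subbundle $B$, and assume that
$\rho(A)\subset\T A_M$. Denote by $r:E^*|_{A_M}\to B^*$ the restriction of covectors. By
(\ref{anchor}), $\Lambda_L$ maps $A$ into $\T(E^*|_{A_M})$, so we can put
$\Lambda^A_L=\T r\circ\Lambda_L:A\to\T B^*$.

\begin{theo}
For a path $\gamma$ in $A$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\gamma$ is admissible and $\delta L(\tp(\gamma))$ annihilates $B$;
\item[(ii)] $\gamma$ is admissible and $\la\dd W_L(\gamma),\delta_\zeta\gamma\ra=0$ for
all $\zeta\in\V(\gamma)_0$ with values in $B$;
\item[(iii)] $\Lambda^A_L\circ\gamma$ is a tangent prolongation.
\end{enumerate}
\end{theo}

\begin{proof}
Projecting (iii) to $\T A_M$ shows, as in (\ref{prol}), that it implies admissibility. So
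let $\gamma$ be admissible and take $\alpha=\dd L\circ\gamma$. Since $r$ is linear on
fibres, $\T r$ turns (\ref{force}) into
$$\Lambda^A_L\circ\gamma=\tp(r\circ\beta)+\vl_{r\circ\beta}(r\circ\eta).$$
Thus (iii) means $r\circ\eta=0$, which is (i). By (\ref{first}), (i) implies (ii). The
converse follows from (\ref{test}), with $X$ a local section of $B$.
\end{proof}

\end{document}
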